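# The fifth frequency moment sum rule of correlated quantum plasmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact sum rule for the fifth frequency moment of the dynamic structure factor of the electron gas is derived for arbitrary coupling and degeneracy. If both spin species are present, the moment has a square-root and a logarithmic divergence, and its finite part is obtained in closed form from static one-, two- and three-particle correlations. For the fully polarized gas the moment itself is finite and is given by the same formula.

---

When the Coulomb coupling parameter $\Gamma$ and the degeneracy parameter $n\lambda_e^3$ of a plasma are both large, there is no small quantity in which the dynamic structure factor $S(\omega,q)$ or the dielectric function $\epsilon(\omega,q)$ can be expanded. Bonitz et al. [1] treated the two neighboring regimes, by molecular dynamics and by Kadanoff–Baym equations that preserve the f-sum rule. For the remaining regime they proposed to use static correlations from path integral Monte Carlo (PIMC). Reconstructions of $S$ from PIMC data now exist [2], and they depend heavily on exact constraints.

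However, the explicit commutator sum rules still end with the *third* moment, found by Puff [3]. The *fifth* moment has been estimated from fits, entropy maximization and truncated series [4–6]. Its kinetic part [7] and its classical counterpart [8] are known, but no closed quantum expression has been available [6,9]. Moreover, perturbation theory gives a wing $S\sim\omega^{-11/2}$ [10], so a divergence is to be expected. In this paper we derive the missing sum rule, with no approximation in the interaction. As in known sum rules for cold gases [11], the divergent terms have to be subtracted.

We consider $N=N_\uparrow+N_\downarrow$ electrons of density $n$ in a periodic cube, in canonical equilibrium at any inverse temperature $0<\beta<\infty$. In atomic units, $H=H_0+V$ with $V=\sum_{j<k}v(\mathbf r_{jk})$. The Ewald potential $v$ is even, and $v-1/r$ is smooth near the origin. The eigenfunctions $\psi_\alpha$ are chosen real and have energies $E_\alpha$ and Gibbs weights $f_\alpha$. A reciprocal lattice vector $\mathbf q\ne0$ defines the $z$ axis. With $e_j=e^{iqz_j}$ and $\rho=\sum_je_j$,

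$$S(\omega,q)=\frac1N\sum_{\alpha\alpha'}f_\alpha|\langle\psi_{\alpha'}|\rho|\psi_\alpha\rangle|^2\delta(\omega-E_{\alpha'}+E_\alpha),\qquad M_k=\int d\omega\,\omega^kS. \tag{1}$$

The central quantity is the fifth moment with a *smooth frequency cutoff* $s$,

$$Q(s)=\int d\omega\;\omega^5S(\omega,q)\,\frac{s}{s+\omega}. \tag{2}$$

It will be expressed through equal-time averages. We write $\partial_j=\partial/\partial z_j$, $p_j=-i\partial_j$ and $c=z/r$. Subscripts $z$ denote derivatives, and products of coordinates and momenta are Weyl ordered. The pair distribution, its two momentum-weighted versions and the triplet distribution are

$$n\{g,G_1,G_2\}(\mathbf r)=\frac1N\sum_{j\ne k}\big\langle\delta(\mathbf r-\mathbf r_{jk})\{1,p_j^2,p_jp_k\}\big\rangle,$$
$$n^2g_3(\mathbf r,\mathbf r')=\frac1N\sum_{j,k,l\ \rm distinct}\big\langle\delta(\mathbf r-\mathbf r_{jk})\delta(\mathbf r'-\mathbf r_{jl})\big\rangle. \tag{3}$$

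We also need the combinations

$$\Psi=2(G_1-G_2\cos qz)+3(1-\cos qz)G_1+\tfrac54q^2g-\tfrac14\partial_z^2\big[(1-\cos qz)g\big], \tag{4}$$

$$\Lambda(\mathbf r,\mathbf r')=\tfrac52q^4v_zv_z'+3q^3\sin(qz)\,v_{zz}v_z'+\tfrac12q^2\big[1-\cos qz-\cos qz'+\cos q(z-z')\big]\nabla v_z\cdot\nabla v_z', \tag{5}$$

where $v'=v(\mathbf r')$. The kinetic term is $M^{\rm kin}=q^6\big[\frac52\langle p^4\rangle+\frac54q^2\langle p^2\rangle+\frac1{32}q^4\big]$, with the averages per particle of $p_j^4$ and $p_j^2$ taken in the interacting system.

Our **result** is the following. At fixed $N,n,\beta,q$, for $|s|\to\infty$ on any ray $0<|\arg s|<\pi$,

$$Q(s)=C\left(\sqrt s+\tfrac12\ln s\right)+M_5^*+o(1),\qquad C=\frac{46\pi}{15}\,n\,g(0)\,q^4, \tag{6}$$

$$\boxed{\begin{aligned}M_5^*={}&M^{\rm kin}+\lim_{r_c\to0}\Big\{n\!\int_{r>r_c}\!\!d^3r\,\big[q^4v_{zz}\Psi+\Lambda(\mathbf r,\mathbf r)\,g\big]-C\Big(\frac1{r_c}-\ln r_c\Big)\Big\}\\&+n^2\!\int d^3r\,d^3r'\,\Lambda(\mathbf r,\mathbf r')\,g_3-\frac{4\pi}3nq^4\Psi_0+C\Big(\gamma-\ln2-\frac{19}{46}\Big).\end{aligned}} \tag{7}$$

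Here $\gamma$ is Euler's constant and $\Psi_0=\lim_{r\to0}[\Psi+(1-c^2)g/r]$. Both limits exist, and the triplet integral converges absolutely. The proof has four steps.

The **first step** is to evaluate the **commutators for a smooth potential**. Subscripts $j,k$ on $V$ denote the derivatives $\partial_j,\partial_k$. We have

$$A\equiv[H,[H,\rho]]=K+W,\qquad K=q^2\sum_je_jp_j^2,\qquad W=iq\sum_je_jV_j. \tag{8}$$

Let $(f,f')=\int ff'$, *without* complex conjugation, and let a bar denote $q\to-q$. With $h=H-E_\alpha$ we define

$$m(\bar X,Y)=\sum_\alpha f_\alpha(\bar X\psi_\alpha,hY\psi_\alpha)=\tfrac12\langle[\bar X,[H,Y]]\rangle,$$

so that $NM_5=m(\bar A,A)$. The Gibbs state is invariant under inversion. Hence terms that are odd in all coordinates and momenta average to zero, and $m(\bar X,Y)=m(\bar Y,X)$.

The Moyal expansions terminate and give $[H_0,K]=q^3\sum e_jp_j^3$ and $[V,K]=2iq^2\sum e_jV_jp_j$. One more commutator yields, for any smooth function $Y$ of the coordinates,

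$$m(\bar K+\bar Y,K+Y)=m(\bar K,K)+L(Y)+R(Y), \tag{9}$$

where

$$m(\bar K,K)=NM^{\rm kin}+q^4\Big\langle2\sum_{jk}\cos(qz_{jk})V_{jk}p_jp_k+\tfrac12q^2\sum_jV_{jj}\Big\rangle,$$
$$L(Y)=iq^3\sum_j\big\langle e_j\big(3p_j^2\partial_j\bar Y-\tfrac14\partial_j^3\bar Y\big)\big\rangle,$$
$$R(Y)=-2q^2\sum_j\langle e_jV_j\partial_j\bar Y\rangle+\tfrac12\langle\nabla\bar Y\cdot\nabla Y\rangle .$$

After two partial integrations in $L$, Eq. (9) extends by approximation to Lipschitz continuous $Y$. For $Y=W$,

$$L(W)=q^4\Big\langle\sum_{jk}\cos(qz_{jk})\big(3p_j^2V_{jk}-\tfrac14V_{jjjk}\big)+\tfrac34q^2\sum_jV_{jj}\Big\rangle,$$
$$R(W)=\Big\langle\tfrac52q^4\sum_jV_j^2-3q^3\sum_{jk}V_jV_{jk}\sin qz_{jk}+\tfrac12q^2\sum_j\Big|\sum_ke_k\nabla_jV_k\Big|^2\Big\rangle .$$

Inserting the pair sum for $V$, we obtain

$$m(\bar K,K)+L(W)=NM^{\rm kin}+Nnq^4\!\int v_{zz}\Psi,\qquad \frac{R(W)}N=n\!\int\Lambda(\mathbf r,\mathbf r)g+n^2\!\iint\Lambda g_3. \tag{10}$$

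This is the complete sum rule for a smooth potential. As a check, consider two particles at zero total momentum in the ground state of $v=r^2/4$. Both Eq. (10) and direct summation over the oscillator levels give
$$M_5=x+20x^2+70x^3+80x^4+32x^5+(10x^2-x)e^{-2x},\qquad x=q^2/4 .$$

The **second step** is to control the **short-distance behavior** in the Coulomb case. We factor out the cusps, a device taken from the regularity theory of atoms [12]. Let $\theta(r)$ be a smooth cutoff that equals one near the origin and is supported inside the cell, and put $u=\theta r/2$. Then

$$\hat v=v-\Delta u-(\nabla u)^2$$

is smooth. We introduce a regularized function $u^\sigma$, which equals $u$ for $r\geq\sigma$ and, for $r<\sigma$, equals $\sigma$ times a fixed smooth function of $\mathbf r/\sigma$, radial and joined smoothly. The potential $v^\sigma=\hat v+\Delta u^\sigma+(\nabla u^\sigma)^2$ is smooth and equals $v$ for $r\geq\sigma$.

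In this step all quantities refer to the system with interaction $v^\sigma$, $\sigma\ge0$, and we omit the superscript. The sign $\lesssim$ allows a constant that is independent of $\sigma$, $|s|$ and $r_c$. For a single eigenfunction the constant may grow polynomially with $E_\alpha$. Such factors are uniformly summable with the weights $f_\alpha$, because $|v^\sigma|\lesssim1/r$.

Writing $\psi=e^U\phi$ with $U=\sum_{j<k}u(\mathbf r_{jk})$, we have

$$\Delta\phi=-2\nabla U\cdot\nabla\phi+2(\tilde V-E)\phi,\qquad \tilde V=V-\tfrac12\Delta U-\tfrac12(\nabla U)^2. \tag{11}$$

We call a coefficient $b$ *regular* if $|b|\lesssim1$ and $|\nabla b|\lesssim\sum1/r_{jk}$. Both $\nabla U$ and $\tilde V$ are regular. By Hardy's inequality $\|f/r_{jk}\|\lesssim\|f\|_{H^1}$, regular coefficients are bounded multipliers in the Sobolev space $H^1$. Using Eq. (11) twice therefore gives $\|\phi\|_{H^3}\lesssim1$.

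For $\sigma\to0$ we have $\|(V^\sigma-V^0)(H_0+1)^{-1}\|\to0$. Thus the eigenvalues converge and, along a subsequence, the eigenfunctions converge in $H^2$. The uniform $H^3$ bound makes $\phi$ converge in $H^2$. Eq. (11) and dominated convergence then improve this to $H^3$.

Now fix a pair, put $\mathbf r=\mathbf r_{12}$, and denote the center of the pair and all other coordinates by $X$. Let $\Phi=e^{-u(\mathbf r)}\psi$. Below, "Hölder" means Hölder continuous in $\mathbf r$ with exponent $1/2$, uniformly in $\sigma$.

By Sobolev embedding, $\phi$ and $\nabla\phi$ are Hölder with values in $L^2(dX)$. The same holds for $\Phi$ and all its first derivatives. Indeed, a shift of $\mathbf r$ by $\mathbf d$ changes $\nabla u(\mathbf r_{13})$ by $\lesssim d/r_{13}$, which Hardy's inequality in $X$ controls. With norms and brackets taken in $X$, the Schrödinger equation gives

$$\Delta_r\|\Phi\|^2=2\|\nabla_r\Phi\|^2-2\nabla u\cdot\nabla_r\|\Phi\|^2+2\big(\Phi,[\hat v+H_X-E]\Phi\big). \tag{12}$$

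Here $H_X$ contains the remaining kinetic and interaction terms. The first and last terms on the right are Hölder, the last one again by Hardy's inequality.

Summed over states and pairs, Eq. (12) becomes an equation for $\tilde g=e^{-2u}g$. This function is even, so $|\nabla\tilde g|\lesssim r^{1/2}$, and $\nabla u\cdot\nabla\tilde g$ is Hölder as well. By Schauder's estimate, $\tilde g$ has Hölder second derivatives. In particular,
$$g=e^{2u}[\tilde g(0)+O(r^2)].$$

The Weyl ordered density of $p_jp_k$ is

$$\tfrac12(\partial_j\psi\,\partial_k\psi-\psi\,\partial_j\partial_k\psi)=e^{2u}\big[-\tfrac12\Phi^2\partial_j\partial_ku+\partial_j\Phi\,\partial_k\Phi-\tfrac14\partial_j\partial_k\Phi^2\big].$$

It follows that $G_1+\frac12u_{zz}g$ and $G_2-\frac12u_{zz}g$ are Hölder, and therefore

$$\Psi=-2u_{zz}\,g+\Psi^{\rm reg},\qquad\Psi^{\rm reg}\ \text{Hölder}. \tag{13}$$

By equicontinuity, $\Psi^{\rm reg}$ and $\tilde g$ with two derivatives converge uniformly as $\sigma\to0$.

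For $\sigma=0$ we have $2u_{zz}=(1-c^2)/r$ near the origin, so $\Psi_0=\Psi^{\rm reg}(0)$ exists. The angular average of the pair integrand in Eq. (7) is
$$\tfrac{23}{30}q^4g(0)\,\frac{1+r}{r^4}+O(r^{-5/2}),$$
so the limit $r_c\to0$ exists too. Finally, $|\Lambda|\lesssim(rr')^{-2}$, and applying Hardy's inequality in $\mathbf r_2$ and in $\mathbf r_3$ gives

$$\|\psi/(r_{12}r_{13})\|\lesssim\|\psi\|_{H^2}. \tag{14}$$

The same bound holds for two disjoint pairs. Thus the triplet integral converges.

The **third step** is to reduce $Q(s)$ to a **static average**. For an even function $y$ we write $\mathcal P[y]=q^2\sum_{j<k}e^{iq(z_j+z_k)/2}y(\mathbf r_{jk})$. Then $W=\mathcal P[y_W]$ with $y_W=-(2/q)\sin(qz/2)\,v_z$. For any $\sigma\geq0$, the product rule gives

$$K\psi=\mathcal P[-2u_{zz}]\psi+e^U\big(K\phi+\mathbf b\cdot\nabla\phi+b_0\phi\big) \tag{15}$$

with regular $\mathbf b$ and $b_0$. Now set $\sigma=0$. Near the origin, $y_W=c^2/r$ up to a Lipschitz function. Hence

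$$A\psi=\mathcal P[\theta w_0]\psi+\eta,\qquad w_0=\frac{2c^2-1}r=\frac{-1+4P_2(c)}{3r},\qquad\|\eta\|_{H^1}\lesssim1,$$

where $P_2$ is the Legendre polynomial. In particular, $A\psi=h^2\rho\psi$ is square integrable, so $M_4<\infty$ and the integral (2) converges.

We split $w_0=w+\xi$ in such a way that $-\Delta w=s\xi$. The Fourier transform of $w_0$ is $4\pi(1-4k_z^2/k^2)/k^2$, and that of $\xi$ follows by multiplication with $k^2/(k^2+s)$. With $\kappa=\sqrt s$ and $x=\kappa r$, this gives

$$\xi=\frac{-e^{-x}+4P_2(c)\,t(x)}{3r},\qquad t(x)=\frac2{x^2}\big[3-e^{-x}(3+3x+x^2)\big]. \tag{16}$$

Since $t=1+O(x^2)$, the function $w$ is Lipschitz for each $s$. On the chosen ray,

$$|w|,|\xi|\lesssim r^{-1},\qquad|\nabla w|,|\nabla\xi|,|\kappa\xi|\lesssim r^{-2}. \tag{17}$$

For $r\neq0$, the functions $\xi$, $\nabla\xi$ and $\kappa\xi$ tend to zero as $|s|\to\infty$.

Define $\Xi=\mathcal P[\theta\xi]$ and $B=A-\Xi$, so that $B\psi\in H^1$. With $\zeta=hB\psi-s\Xi\psi$, elementary algebra gives the Hylleraas-type identity

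$$\Big(\bar A\psi,\frac{sh}{h+s}A\psi\Big)=(\bar B\psi,hB\psi)+s(\bar\Xi\psi,\Xi\psi)-\Big(\bar\zeta,\frac1{h+s}\zeta\Big). \tag{18}$$

The thermal average of the left side is $NQ(s)$.

We show that the last term vanishes in the limit. Because $-\Delta w=s\xi$, the most singular parts of $\zeta$ cancel, and

$$\zeta=h\eta+\zeta',\qquad|\zeta'|\lesssim\sum_{j<k}r_{jk}^{-2}\big(|\psi|+|\nabla\psi|\big).$$

On the ray, $|h+s|\gtrsim D\equiv|h|+|s|$. Since $\eta\in H^1$, the spectral theorem and dominated convergence give $\|D^{-1/2}h\eta\|\to0$. By the second step, $\psi$ and $\nabla\psi$ are bounded in $L^2(dX)$ uniformly in $\mathbf r$. For any test function $f$ and $|s|\geq1$, therefore,

$$|(f,\zeta')|\lesssim\sum_{j<k}\|r_{jk}^{-3/4}f\|\lesssim\|f\|_{H^1}^{3/4}\|f\|^{1/4}\lesssim|s|^{-1/8}\|D^{1/2}f\|.$$

This means $\|D^{-1/2}\zeta'\|\lesssim|s|^{-1/8}$. All bounds are polynomial in $E_\alpha$, so we may sum over states:

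$$NQ(s)=m(\bar B,B)+s\langle\bar\Xi\,\Xi\rangle+o(1). \tag{19}$$

The **fourth step** is to **evaluate this average**. In the regularized system we use

$$B^\sigma=K+Y,\qquad Y=\mathcal P[y],\qquad y=y_W-\theta\xi+2(u^\sigma_{zz}-u_{zz}),$$

where $y_W$ and $u$ are the Coulomb functions. Near the origin, $y=2u^\sigma_{zz}+w$ up to a uniformly Lipschitz term, so Eq. (9) applies. Eq. (15) and the $H^3$ convergence of $\phi$ show that $B^\sigma\psi^\sigma\to B\psi$ in $H^1$. Hence $m(\bar B,B)$ is the limit of Eq. (9).

We fix a small $r_c$, let $\sigma\to0$ and then $|s|\to\infty$. There are four kinds of contributions.

i) *$L(Y)$ may be replaced by $L(W^\sigma)$.* The difference $Y-W^\sigma=\mathcal P[d]$ has an even $d$ with $|d|\lesssim1/r$ and $|\nabla d|\lesssim1/r^2$, and both $d$ and $\nabla d$ tend to zero pointwise. Two partial integrations give

$$L(\mathcal P[d])=iNnq^5\!\int d^3r\;e^{iqz/2}\big(d_z-\tfrac i2qd\big)\big[3G_1-\tfrac14(\partial_z+iq)^2g\big].$$

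The only term of order $r^{-3}$ is $\cos(qz/2)\,d_z(3G_1-g_{zz}/4)$. It is odd and drops out. The others are $\lesssim r^{-2}$ and vanish by dominated convergence. Thus the first equation in (10) can be used.

ii) *Terms away from contact.* By Eqs. (14) and (17), dominated convergence applies to $M^{\rm kin}$, to the triplet part of $R(Y)$ and to all pair terms with $r>r_c$. They tend to the corresponding terms of Eq. (7). The parts of $s\langle\bar\Xi\Xi\rangle$ that involve two different pairs, or $r>r_c$, tend to zero.

iii) *The regular part of $\Psi$ at $r<r_c$.* Gauss' theorem gives $\int_{r<r_c}v^\sigma_{zz}=-4\pi/3+O(r_c^3)$. By Eq. (13), the contribution per particle is $-\frac{4\pi}3nq^4\Psi_0+O(r_c^{1/2})$.

iv) *The remaining terms at $r<r_c$.* The pair part of $R(Y)$ has the kernel $q^4[-4v^\sigma_zy_z+(\nabla y)^2]+O(r^{-2})$ for each unordered pair. Terms of order $r^{-2}$ contribute only $O(r_c)$. Up to this error, the remaining contribution per particle is $\frac12nq^4g(0)\,I$, where

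$$I=\int_{r<r_c}\!d^3r\;e^{2u}\big[-4v_{zz}u_{zz}-4v_zy_z+(\nabla y)^2+s\xi^2\big]. \tag{20}$$

In Eq. (20), $u$ stands for $u^\sigma$, $y=2u_{zz}+w$ and $v=\Delta u+(\nabla u)^2$.

To compute $I$, put $a=u_z$ and $b=u_{zz}$. With $\mathcal L=\Delta+2\nabla u\cdot\nabla$ we have $v_z=\mathcal La$ and $v_{zz}=\mathcal Lb+2(\nabla a)^2$. Differentiation then verifies that the terms without $w$ and $\xi$ satisfy

$$e^{2u}\big[-4bv_{zz}-8v_zb_z+4(\nabla b)^2\big]=\nabla\cdot(e^{2u}\mathbf J)+16e^{2u}a^2(\nabla a)^2,$$
$$\mathbf J=4b\nabla b+16ab\nabla a-8\hat{\mathbf z}\,\big[bv_z+a(\nabla a)^2\big].$$

The last term of the first line integrates to $O(r_c)$. On the sphere $r=r_c$ we have $u=r/2$, and

$$J_r=\frac{4c^2(1-c^2)-(1-c^2)^2}{r^3}-\frac{c^2(1-c^2)}{r^2}.$$

The first term has zero angular average. The contribution to $I/4\pi$ is therefore

$$I_1=-\tfrac2{15}. \tag{21}$$

In the other terms we may put $\sigma=0$ and $e^{2u}=1+r$. With $x_c=\kappa r_c\to\infty$ and $\ell=\ln x_c+\gamma$, we need

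$$\int_0^{x_c}\!t\,dx\simeq4-\frac6{x_c},\qquad\int_0^{x_c}\!xt\,dx\simeq6\ell-8,\qquad\int_0^{x_c}\!\frac{(1-e^{-x})^2}x\,dx\simeq\ell-\ln2,$$
$$\int_0^{x_c}\!\frac{1-t}x\,dx\simeq\ell-\frac32,\qquad\int_0^{x_c}\!\frac{(1-t)^2}x\,dx\simeq\ell+\frac34-4\ln2 .$$

The errors are exponentially small in the first line and $O(x_c^{-2})$ in the second. The first line is elementary, since $t=-6\,\frac d{dx}[(1-e^{-x})/x]-2e^{-x}$. The second follows from the Mellin transforms, obtained term by term by analytic continuation. Up to $O(\mu)$ they are

$$\int_0^\infty x^{\mu-1}t\,dx=\frac1\mu-\gamma+\frac32,\qquad\int_0^\infty x^{\mu-1}t^2dx=\frac1\mu-\gamma+\frac{15}4-4\ln2 .$$

The terms linear in $w$ are $\mathbf F\cdot\nabla w$ with $\mathbf F=4\nabla b-4\hat{\mathbf z}v_z$. Here $\nabla\cdot\mathbf F=0$ and $F_r=4P_2/r^2$. A partial integration gives their contribution to $I/4\pi$,

$$I_2=\tfrac{16}{15}\big(r_c^{-1}+1\big)-\tfrac{16}{15}\big(\ell-\tfrac32\big). \tag{22}$$

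For $(\nabla w)^2+s\xi^2$ we integrate by parts using $-\Delta w=s\xi$. Denoting angular averages by $\langle\cdot\rangle_\Omega$ and using $\langle w_0^2\rangle_\Omega=7/(15r^2)$, we find

$$\begin{aligned}I_3&=-\tfrac7{15}\big(r_c^{-1}+1\big)-\tfrac7{30}+\int_0^{r_c}\!dr\,\big[s\,r^2(1+r)\langle\xi w_0\rangle_\Omega+r\langle w^2\rangle_\Omega\big]\\&=\tfrac{23}{15}(\kappa-\ln2)+\tfrac{13}5\big(\ell-r_c^{-1}\big)-\tfrac{19}6 .\end{aligned} \tag{23}$$

Adding Eqs. (21)–(23),

$$\tfrac12nq^4g(0)\,I=C\Big[\kappa-\frac1{r_c}+\ln\frac{\kappa r_c}2+\gamma-\frac{19}{46}\Big]+O(r_c)+o(1).$$

Together with i)–iii), this gives Eqs. (6) and (7) at finite $r_c$, with an error $O(r_c^{1/2})+o(1)$. Since $r_c$ is arbitrarily small, the proof is complete.

The sum rule has several **consequences**. The first concerns the *dielectric function* at imaginary frequencies, which PIMC provides directly. Expanding $1/\epsilon=1-(8\pi n/q^2)\int d\omega\,\omega S/(\omega^2+\nu^2)$ and using $\mathrm{Re}\,Q(i\nu)$, we obtain

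$$\frac1{\epsilon(i\nu,q)}=1-\frac{8\pi n}{q^2}\left[\frac{M_1}{\nu^2}-\frac{M_3}{\nu^4}+\frac{C}{\sqrt2\,\nu^{11/2}}+\frac{\frac12C\ln\nu+M_5^*}{\nu^6}+o(\nu^{-6})\right]. \tag{24}$$

The f-sum rule and the rule of Ref. [3] give the first two terms in the bracket.

The two nonanalytic terms are those generated by a wing $S\simeq(C/\pi)\,\omega^{-11/2}[1+\pi/(2\sqrt\omega)]$. For the ideal value $g(0)=1/2$, its leading coefficient agrees with perturbation theory [10]. The factor $g(0)$ is what one expects from the known short-distance relations [13]. The correction in the bracket is the two-electron analogue of the Stobbe factor of atomic photoionization.

A second consequence concerns the *imaginary-time correlation function* $F(\tau,q)=\int d\omega\,e^{-\omega\tau}S$. By detailed balance, negative frequencies give the same finite limit with either cutoff, $s/(s+\omega)$ or $e^{-\omega\tau}$. The part $Q_+(s)$ from $\omega>0$ is analytic and $O(|s|)$ for $|\arg s|\le3\pi/4$. By the Phragmén–Lindelöf theorem, its expansion extends from the two boundary rays uniformly to this sector. Laplace inversion of $Q_+(s)/s$ along these rays, joined by an arc of radius $1/\tau$, yields for $\tau\to0$

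$$-\frac{\partial^5F}{\partial\tau^5}=\int d\omega\,\omega^5e^{-\omega\tau}S=C\Big[\frac1{\sqrt{\pi\tau}}-\frac{\ln\tau+\gamma}2\Big]+M_5^*+o(1). \tag{25}$$

Thus $F$ contains terms $\tau^{9/2}$ and $\tau^5\ln\tau$, and Eq. (25) fixes their coefficients as well as that of $\tau^5$.

Finally, two cases must be distinguished:

i) If *both spin species* are present, then $g(0)>0$. Otherwise every eigenfunction, and hence every function in the domain of $H$, would vanish when two opposite spins meet, which is false. Therefore $M_5=\infty$ at every density and temperature. Finite values obtained from fits or closures [4–6] can only be effective, cutoff-dependent quantities. The exact constraint that replaces them is Eq. (24) or (25).

ii) In the *fully polarized* gas, $g(0)=0$. Monotone convergence in Eq. (25) then gives an ordinary sum rule, $M_5=M_5^*$.

These results hold for every finite $N$, which is the setting of PIMC simulations. We have not shown that the remainders are uniform in $N$, and a sum rule does not by itself determine the line shape. Besides $g$ and $g_3$, a numerical evaluation of Eq. (7) requires the momentum distribution and the functions $G_{1,2}$, which follow from the two-particle density matrix near its diagonal. With this static input, Eq. (7) can serve as a further exact constraint on analytic continuation and as a test of kinetic theories when coupling and degeneracy are both strong.
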